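\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand\RR{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\fra{\mathfrak a}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}
\newcommand\AF{A_{\rm F}}
\newcommand\AD{A_{\rm D}}
\newcommand\dd{\,{\rm d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\dist{dist}
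\DeclareMathOperator\Cp{Cap}
\DeclareMathOperator\cp{cap}

\title[Weyl functions and the lower boundedness problem]{Weyl functions and the lower boundedness problem for elliptic operators on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self-adjoint realizations of a positive elliptic expression are parameterized by self-adjoint relations in a boundary space. The lower boundedness problem asks whether semibounded parameters always give semibounded realizations. We solve it for second-order expressions on arbitrary open subsets of $\RR^n$. The norm of the Weyl function on the negative half-axis is determined up to constants that do not depend on the set, and it tends to zero if and only if a Wiener-type condition holds. The answer is affirmative for all simply connected planar domains and all open sets with compact boundary. It is negative for certain domains with real analytic boundary.
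\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $S\ge1$ be a densely defined, closed, symmetric operator with Friedrichs extension $\AF$. The theory of Krein, Vishik and Birman \cite{B56,K47,V52}, developed for elliptic problems by Grubb \cite{G68}, describes all self-adjoint extensions of $S$ by boundary conditions in the space $\cG=\ker S^*$. In the language of boundary triples, these extensions are the restrictions
\[
  A_{[B]}=S^*\upharpoonright\bigl\{f\in\dom S^*:(\Gamma_1f,\Gamma_0f)\in B\bigr\},
\]
where $B$ runs through the self-adjoint relations in $\cG$ and $\Gamma_0,\Gamma_1$ are the maps in \eqref{triple} below. This triple needs no boundary traces, so it is available for elliptic operators on every open set.

If $A_{[B]}$ is bounded from below, then $B$ is bounded from above. Whether the converse holds is the \emph{lower boundedness problem}, which goes back to \cite{B56}; its history is told in \cite{G12,G12s}. The converse is true when $\AF^{-1}$ is compact, by Grubb \cite{G74} and Gorbachuk and Mikhailets \cite{GM76}, and hence on bounded domains. By Derkach and Malamud \cite{DM91} it is equivalent to
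\begin{equation}\label{decay}
  \|M(\lambda)\|\to0\qquad\text{as }\lambda\to-\infty,
\end{equation}
where $M$ is the Weyl function of the triple. For elliptic operators on unbounded domains the question remained open until Grubb \cite{G12} answered it affirmatively for smooth exterior domains and, under uniform smoothness assumptions, for further unbounded domains. Behrndt, Langer, Lotoreichik and Rohleder \cite[Theorem~2.8]{BLLR17} showed for quasi boundary triples that a rate in \eqref{decay} gives explicit lower bounds for $A_{[B]}$. They obtained the rate $|\lambda|^{-1/2}$ for the Neumann-to-Dirichlet map on uniformly regular domains; see also \cite{BLLR18}. These works leave open on which domains \eqref{decay} holds, and what governs the rate.

We answer both questions for uniformly elliptic second-order expressions on an arbitrary open set $\Omega\subset\RR^n$, $n\ge2$. Our first aim is the rate. Let $\AD$ be the Dirichlet operator, and let $V_r(x)$ be $r^{-2}$ times the rescaled $H^2$-capacity of the part of $\RR^n\setminus\Omega$ within distance $3r$ of $x$. Theorem~\ref{thm:main} states that
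\begin{equation}\label{mainintro}
  \|M(-r^{-2})\|\asymp r^2+\bigl\|\AD^{-1}-(\AD+V_r)^{-1}\bigr\|,\qquad0<r\le1,
\end{equation}
with constants independent of $\Omega$. For $n\le3$ the last resolvent may be replaced by that of the Dirichlet operator on the inner parallel set at distance $r$. This gives a lower bound for every realization in terms of its parameter, and the bound is sharp, up to constants in \eqref{mainintro}, for scalar parameters. Explicit rates follow for Lipschitz, convex and simply connected domains; see Corollary~\ref{cor:rates}.

Our second aim is a geometric criterion for \eqref{decay}. It is given in Theorem~\ref{thm:wiener} and does not involve the coefficients. For $n\le3$ it says that the points within distance $r$ of $\RR^n\setminus\Omega$ at which the Wiener integral over the scales $r<s<1$ stays below a given level must have small capacity as $r\to0$, uniformly over all unit balls. Thus the lower boundedness problem has a positive answer exactly when a uniform version of Kellogg's theorem holds. For $n\ge4$ the $H^2$-capacity enters as well. In Proposition~\ref{prop:holes} we find domains with real analytic boundary on which a bounded parameter gives a Laplacian that is unbounded from below. We know of no earlier example of this kind.

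Section~\ref{sec2} contains the abstract part: $\|M(\lambda)\|$ is expressed by an approximation problem, and \eqref{decay} is shown to depend only on the operator and form domains. Sections~\ref{sec3} and~\ref{sec4} contain the two main theorems. We use classical tools from potential theory \cite{AH96,HKM,M11}. Replacing a set by a potential and studying limits of perforated domains are ideas from the theory of relaxed Dirichlet problems \cite{CM82,DMM87}. The passage from \eqref{mainintro} to explicit rates uses arguments of Davies \cite{D00} and of Savar\'e and Schimperna \cite{SS02}.

\section{Boundary triples, Weyl functions and semibounded extensions}\label{sec2}

\noindent
In this section $S\ge1$ is a densely defined, closed, symmetric operator in a Hilbert space $\cH$. Let $\fra$ be the closed form of $\AF$ and $\|u\|_\fra^2=\fra[u]$. Recall that $\dom S$ is dense in $\dom\fra$. Let $P$ be the orthogonal projection onto $\cG=\ker S^*=(\ran S)^\perp$, and put
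\begin{equation}\label{triple}
  \Gamma_0f=-PS^*f,\qquad\Gamma_1f=f-\AF^{-1}S^*f,\qquad f\in\dom S^*.
\end{equation}
For $f,g\in\dom S^*$ one has
\begin{equation}\label{green}
  (S^*f,g)=\fra[f-\Gamma_1f,g-\Gamma_1g]-(\Gamma_0f,\Gamma_1g),
\end{equation}
which implies the abstract Green identity. Given $h,k\in\cG$, the solutions of $\Gamma_1f=h$, $\Gamma_0f=k$ form the set $h-\AF^{-1}k+\dom S$. Hence $\{\cG,\Gamma_0,\Gamma_1\}$ is an ordinary boundary triple, and $B\mapsto A_{[B]}$ is a bijection between the self-adjoint relations in $\cG$ and the self-adjoint extensions of $S$; see \cite[Chapter~14]{S12}. The kernel of $\Gamma_0$ is the domain of the Krein--von Neumann extension.

For $\mu>0$ the element of $\ker(S^*+\mu)$ with $\Gamma_1f=h$ is $f=\AF(\AF+\mu)^{-1}h$, and $\Gamma_0f=\mu Pf$. So the Weyl function $M(\lambda):\Gamma_0f\mapsto\Gamma_1f$, $f\in\ker(S^*-\lambda)$, is given by
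\begin{equation}\label{weyl}
  M(-\mu)^{-1}=P\,(\AF^{-1}+\mu^{-1})^{-1}\upharpoonright\cG .
\end{equation}
Its values are bounded and positive, and they decrease as $\mu$ increases. We write $B\le t$ if $(k,h)\le t\|h\|^2$ for all $(h,k)\in B$.

\begin{definition}
The operator $S$ has the \emph{lower semiboundedness (LSB) property} if $A_{[B]}$ is bounded from below for every self-adjoint relation $B$ that is bounded from above.
\end{definition}

The first proposition is known \cite{DM91,G12}; we include the short proof.

\begin{proposition}\label{prop:known}
Let $t,\mu>0$. If $B\le t$ and $t\|M(-\mu)\|\le1$, then $A_{[B]}\ge-\mu$. Conversely, $A_{[tI]}\ge-\mu$ implies $t\|M(-\mu)\|\le1$. In particular, the LSB property is equivalent to \eqref{decay}, and if it fails, then $A_{[tI]}$ is unbounded from below for all large $t$.
\end{proposition}

\begin{proof}
Let $\Gamma_1f=h$, $\Gamma_0f=k$ and $u=f-h$. By \eqref{green},
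\[
  (S^*f,f)+\mu\|f\|^2=\fra[u]+\mu\|u+h\|^2-(k,h).
\]
For fixed $h$ and $k$ the element $u$ runs through a dense subset of $\dom\fra$. The infimum of the first two terms on the right is therefore $(\mu\AF(\AF+\mu)^{-1}h,h)=(M(-\mu)^{-1}h,h)$. Thus $A_{[B]}\ge-\mu$ if and only if $(k,h)\le(M(-\mu)^{-1}h,h)$ for all $(h,k)\in B$. All assertions follow.
\end{proof}

For $r>0$ and $f\in\cH$ define
\[
  \cK_r(f)=\inf_{\phi\in\dom S}\Bigl(\|\AF^{-1}f-\phi\|_\fra^2+r^2\|S\phi\|^2\Bigr),
  \qquad\theta(r)=\sup_{\|f\|=1}\cK_r(f).
\]
Then $\cK_r^{1/2}$ is a seminorm, $\cK_r(f)\le\|f\|^2$, and $\cK_r(f)\to0$ as $r\to0$ for every $f$.

\begin{lemma}\label{le:K}
For $k\in\cG$ and $r>0$,
\begin{equation}\label{exact}
  (M(-r^{-2})k,k)=r^2\|k\|^2+\cK_r(k).
\end{equation}
If $\cG\ne\{0\}$, then
\begin{equation}\label{Mtheta}
  \max\{r^2,\theta(r)\}\le\|M(-r^{-2})\|\le r^2+\theta(r).
\end{equation}
In any case, $S$ has the LSB property if and only if $\theta(r)\to0$ as $r\to0$.
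\end{lemma}

\begin{proof}
Let $T=\AF^{-1}+r^2$, $h=M(-r^{-2})k$ and $y_0=T^{-1}h$. Then $Py_0=k$ by \eqref{weyl}, and $Ty_0\in\cG$. Hence $y_0$ minimizes $(Ty,y)$ subject to $Py=k$, and the minimum is $(h,k)$. The admissible $y$ are $y=k-S\phi$ with $\phi\in\dom S$, and for them
\[
  (Ty,y)=\|\AF^{-1}k-\phi\|_\fra^2+r^2\|k\|^2+r^2\|S\phi\|^2.
\]
This proves \eqref{exact}. Any $f\in\cH$ is an orthogonal sum $k+S\phi$, so
\[
  \cK_r(f)^{1/2}\le\cK_r(k)^{1/2}+r\|S\phi\|\le\bigl(\|M(-r^{-2})\|-r^2\bigr)^{1/2}\|k\|+r\|S\phi\|.
\]
The Cauchy--Schwarz inequality and \eqref{exact} give \eqref{Mtheta}. If $\cG=\{0\}$, then $\theta(r)\le r^2$ and the LSB property is trivial.
\end{proof}

The quantity $\theta(r)$ depends on the operator $\AF$. The next theorem shows that its convergence to zero depends on much less.

\begin{theorem}\label{thm:invariance}
The operator $S$ has the LSB property if and only if there are constants $L$ and $C_\eps$, $0<\eps\le1$, such that for every $u\in\dom\fra$ and every $\eps$ there is $\phi\in\dom S$ with
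\begin{equation}\label{approx}
  \|u-\phi\|\le\eps\|u\|_\fra,\qquad\|\phi\|_\fra\le L\|u\|_\fra,\qquad\|S\phi\|\le C_\eps\|u\|_\fra.
\end{equation}
In particular, the LSB property depends only on the spaces $\dom S$ and $\dom\fra$.
\end{theorem}

\begin{proof}
Assume the LSB property and let $\|u\|_\fra=1$. Let $\psi$ be the spectral projection of $u$ for $\AF$ and the interval $[1,\eps^{-2}]$. Then $\|u-\psi\|\le\eps$, $\|\psi\|_\fra\le1$ and $\|\AF\psi\|\le\eps^{-1}$. Choose $r$ with $\theta(r)<\eps^4$. There is $\phi\in\dom S$ with $\|\psi-\phi\|_\fra^2+r^2\|S\phi\|^2\le\eps^2$, and \eqref{approx} holds with $2\eps$ in place of $\eps$ and $L=2$.

Conversely, let $\|f\|=1$ and $\psi=\AF^{-1}f$, so that $\|\psi\|_\fra\le1$. Fix $m\in\mathbb N$ and define
\[
  \eps_1=1,\qquad\eps_l=m^{-1}\bigl(1+\max_{i<l}C_{\eps_i}\bigr)^{-1},\quad l=2,\dots,m.
\]
Let $\phi_l$ satisfy \eqref{approx} for $u=\psi$ and $\eps=\eps_l$, and put $e_l=\psi-\phi_l\in\dom\AF$. Then $\|e_l\|_\fra\le1+L$, and for $i<l$,
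\[
  |\fra[e_i,e_l]|=|(\AF e_i,e_l)|\le(1+C_{\eps_i})\eps_l\le m^{-1}.
\]
So the arithmetic mean $\phi$ of the $\phi_l$ satisfies $\|\psi-\phi\|_\fra^2\le((1+L)^2+1)/m$ and $\|S\phi\|\le\max_lC_{\eps_l}$. These bounds are independent of $f$, whence $\limsup_{r\to0}\theta(r)\le((1+L)^2+1)/m$. Now let $m\to\infty$.

The last assertion follows because, by the closed graph theorem, two such operators with the same operator and form domains have equivalent graph norms and equivalent form norms.
\end{proof}

\section{Elliptic differential operators on arbitrary open sets}\label{sec3}

\noindent
Let $\Omega\subset\RR^n$, $n\ge2$, be a non-empty open set with non-empty complement $\Sigma=\RR^n\setminus\Omega$. Put $d(x)=\dist(x,\Sigma)$, and denote open balls by $\cB(x,r)$. Consider
\[
  \cL=-\sum_{j,k=1}^n\frac{\partial}{\partial x_j}a_{jk}\frac{\partial}{\partial x_k}+a,
\]
where the matrix $\mathbf a=(a_{jk})$ is real, symmetric, bounded and Lipschitz continuous on $\RR^n$, $\mathbf a\ge E>0$, and $a\in L^\infty(\RR^n)$ with $a\ge1$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $n$ and these bounds. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the $L^2$-norm.

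Let $S$ be the closure of $\cL\upharpoonright C_0^\infty(\Omega)$ in $L^2(\Omega)$. By the elliptic estimate in $\RR^n$, $\dom S=H_0^2(\Omega)$ and $\|S\phi\|\asymp\|\phi\|_{H^2}$. The Friedrichs extension is the Dirichlet operator $\AD$, with form domain $H_0^1(\Omega)$. We also write $\fra$ for the form of $\cL$ on $H^1(\RR^n)$. The space $\cG$ consists of all solutions $h\in L^2(\Omega)$ of $\cL h=0$.

For compact $K\subset\RR^n$ let
\[
  \Cp_2(K)=\inf\bigl\{\|\eta\|_{H^2}^2:\eta\in C_0^\infty(\RR^n),\ \eta=1\text{ near }K\bigr\},
\]
which is comparable to the Bessel capacity $C_{2,2}$ \cite[Section~3.3]{AH96}. For $0<r\le1$ define
\begin{equation}\label{Vr}
  V_r(x)=r^{-2}\Cp_2\Bigl(r^{-1}\bigl(\Sigma\cap\ov{\cB}(x,3r)\bigr)\Bigr),\qquad D_r=\AD^{-1}-(\AD+V_r)^{-1}.
\end{equation}
The function $V_r$ is upper semicontinuous, $0\le V_r\le Cr^{-2}$, and $V_r=0$ where $d>3r$. For $n\le3$ the Sobolev embedding gives $V_r\ge cr^{-2}$ where $d\le3r$. With $\psi=\AD^{-1}f$ one has
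\begin{equation}\label{Dmin}
  (D_rf,f)=\min_{v\in H_0^1(\Omega)}\Bigl(\fra[\psi-v]+\int V_r|v|^2\Bigr),
\end{equation}
and the minimizer is $v=(\AD+V_r)^{-1}f$. The operator $D_r=\AD^{-1}V_r(\AD+V_r)^{-1}$ is non-negative and positivity preserving.

\begin{theorem}\label{thm:main}
Assume that $S$ is not self-adjoint. Then
\[
  c\,\bigl(r^2+\|D_r\|\bigr)\le\|M(-r^{-2})\|\le C\bigl(r^2+\|D_r\|\bigr),\qquad0<r\le1,
\]
with constants independent of $\Omega$. Consequently, for $t>0$ the following hold.
\begin{enumerate}
\item If $B\le t$ and $Ct(r^2+\|D_r\|)\le1$, then $A_{[B]}\ge-r^{-2}$.
\item If $A_{[tI]}\ge-r^{-2}$, then $ct(r^2+\|D_r\|)\le1$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a capacitary Poincar\'e inequality in the spirit of \cite[Chapter~14]{M11}. The pointwise gradient term in it takes care of affine functions that vanish on $\Sigma$.

\begin{lemma}\label{le:poincare}
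For $\phi\in C_0^\infty(\Omega)$,
\[
  \int V_r\bigl(|\phi|-11r|\nabla\phi|\bigr)_+^2\le Cr^2\|\nabla^2\phi\|^2.
\]
\end{lemma}

\begin{proof}
By scaling let $r=1$. Fix a unit ball $\cB$ with centre $x_0$ and put $q=\|\nabla^2\phi\|_{L^2(5\cB)}$. By a covering argument it suffices to bound the integral over $\cB$ by $Cq^2$. There is an affine function $\ell(x)=\alpha+\beta\cdot(x-x_0)$ with $\|\phi-\ell\|_{H^2(5\cB)}\le Cq$.

If $|\alpha|\le10|\beta|$, then on $\cB$
\[
  |\phi|\le11|\beta|+|\phi-\ell|\le11|\nabla\phi|+11|\nabla(\phi-\ell)|+|\phi-\ell|,
\]
and the claim follows from $V_1\le C$.

If $|\alpha|>10|\beta|$, then $|\ell|\ge|\alpha|/2$ on $5\cB$. Take a fixed cut-off function $\chi\in C_0^\infty(5\cB)$ equal to $1$ near $4\ov\cB$. The function $\chi(\ell-\phi)/\ell$ equals $1$ near $\Sigma\cap4\ov\cB$, and its $H^2$-norm is at most $Cq/|\alpha|$. Hence $V_1\le Cq^2/|\alpha|^2$ on $\cB$. Since $|\phi|\le2|\alpha|+|\phi-\ell|$ there, $\int_\cB V_1|\phi|^2\le Cq^2$.
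\end{proof}

Fix a radial function $0\le\varrho\in C_0^\infty(\cB(0,1))$ with integral $1$. Let $J$ be the convolution with $\varrho_r=r^{-n}\varrho(\cdot/r)$, and put $\|y\|_r^2=\|\nabla y\|^2+r^{-2}\|y\|^2$.

\begin{lemma}\label{le:cutoff}
For real $v\in L^2(\RR^n)$ there is a real $y\in H^2(\RR^n)$ such that $Jv-y\in H_0^2(\Omega)$ and
\[
  \|y\|_r^2+r^2\|\nabla^2y\|^2\le C\int(V_r+r^2)v^2.
\]
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\chi_i$ subordinate to balls $\cB_i$ of radius $r$, such that the balls $2\cB_i$ have bounded overlap and $|\nabla^k\chi_i|\le Cr^{-k}$ for $k\le2$. Let $c_i=\Cp_2(r^{-1}(\Sigma\cap\ov\cB_i))$; then $c_i\le r^2V_r$ on $2\cB_i$. Choose real $\eta_i\in C_0^\infty(\RR^n)$ equal to $1$ near $\Sigma\cap\ov\cB_i$ with $\|\eta_i(r\,\cdot)\|_{H^2}^2\le c_i+r^4$. On $\cB_i$ we have $r^k|\nabla^kJv|\le Cr^{-n/2}\|v\|_{L^2(2\cB_i)}$. Therefore
\[
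  \sum_{k=0}^2r^{2k-2}\|\nabla^k(\chi_i\eta_iJv)\|^2\le Cr^{-2}(c_i+r^4)\|v\|_{L^2(2\cB_i)}^2\le C\int_{2\cB_i}(V_r+r^2)v^2.
\]
So $y=\sum_i\chi_i\eta_iJv$ converges in $H^2$ and satisfies the estimate. Each term of the series $Jv-y=\sum_i\chi_i(1-\eta_i)Jv$ belongs to $C_0^\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show, whether or not $S$ is self-adjoint, that
\begin{alignat}{2}
  (D_rf,f)&\le C\,\cK_r(f)&\qquad&\text{for }f\ge0,\label{lower}\\
  \cK_r(f)&\le C\bigl((D_rf,f)+r^2\|f\|^2\bigr)&&\text{for real }f.\label{upper}
\end{alignat}
Since $(D_rf,f)\le(D_r|f|,|f|)$ and $\cK_r^{1/2}$ is a seminorm, this gives
\begin{equation}\label{Dtheta}
  c\|D_r\|\le\theta(r)\le C(r^2+\|D_r\|),
\end{equation}
and the theorem follows from Lemma~\ref{le:K} and Proposition~\ref{prop:known}. For real $f$ put
\[
  \psi=\AD^{-1}f,\qquad v=(\AD+V_r)^{-1}f,\qquad u=\psi-v,\qquad U^2=\int V_rv^2.
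\]
Then $\AD u=V_rv$, $\|v\|_{H^1}\le C\|f\|$, and $e:=(D_rf,f)=\fra[u,\psi]=\fra[u]+U^2$.

\medskip\noindent\textit{Step 1.}
We prove \eqref{lower}. Here $v\ge0$. For $\phi\in C_0^\infty(\Omega)$ we have $e=\fra[u,\psi-\phi]+(V_rv,\phi)$, and
\[
  |(V_rv,\phi)|\le11r\,(V_rv,|\nabla\phi|)+\bigl(V_rv,(|\phi|-11r|\nabla\phi|)_+\bigr).
\]
By Lemma~\ref{le:poincare} the second term is at most $CrU\|\nabla^2\phi\|$. For the first term, note that $|\nabla\phi|$ belongs to $H_0^1(\Omega)$ and has norm at most $C\|\phi\|_{H^2}$. Hence
\[
  (V_rv,|\nabla\phi|)=\fra\bigl[u,|\nabla\phi|\bigr]\le C\|u\|_\fra\|\phi\|_{H^2}.
\]
Altogether $e\le Ce^{1/2}(\|\psi-\phi\|_\fra+r\|S\phi\|)$. As $C_0^\infty(\Omega)$ is a core for $S$, \eqref{lower} follows.

\medskip\noindent\textit{Step 2.}
For \eqref{upper} we must control the oscillation of $v$ below the scale $r$. With $T_hw=w(\cdot+h)-w$ put
\[
  X^2=\int\varrho_r(h)\|T_h\nabla v\|^2\dd h\asymp\int\min\{1,r^2|\xi|^2\}\,|\xi|^2|\hat v(\xi)|^2\dd\xi.
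\]
The multiplier of $I-J$ is comparable to $\min\{1,r^2|\xi|^2\}$, and that of $J$ decays rapidly in $r|\xi|$. So Plancherel's theorem gives
\begin{equation}\label{planch}
  \|v-Jv\|_r+r\|\nabla^2Jv\|\le CX.
\end{equation}
Writing $\fra[v,w]=\fra[v-Jv,w]+(\cL Jv,w)$, we obtain
\begin{equation}\label{dual}
  |\fra[v,w]|\le C(X+r\|f\|)\|w\|_r,\qquad w\in H^1(\RR^n).
\end{equation}
Next, $I-J=\frac12\int\varrho_r(h)T_h^*T_h\dd h$ and $T_h(\mathbf a\nabla v)=\mathbf a(\cdot+h)T_h\nabla v+(T_h\mathbf a)\nabla v$, where $|T_h\mathbf a|\le Cr$ for $|h|\le r$. Estimating the term with $a$ by \eqref{planch}, we find
\begin{equation}\label{coercive}
  \fra[v,v-Jv]\ge\tfrac E2X^2-Cr\|f\|X.
\end{equation}

\medskip\noindent\textit{Step 3.}
Let $y$ be as in Lemma~\ref{le:cutoff}, and put $\phi=Jv-y\in\dom S$ and $Y=U+r\|f\|$. Then $\|y\|_r+r\|\nabla^2y\|\le CY$ and $\|v-\phi\|_r\le C(X+Y)$. Test the equation for $v$ with $v-\phi=(v-Jv)+y\in H_0^1(\Omega)$:
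\[
  \fra[v,v-Jv]=(f-V_rv,v-\phi)-\fra[v,y].
\]
Since $r\|f-V_rv\|\le CY$, both terms on the right are bounded by $CY(X+Y)$; for the second use \eqref{dual}. By \eqref{coercive} it follows that $X^2\le CY(X+Y)$, so $X\le CY$. Therefore
\[
  \|\psi-\phi\|_\fra\le\|u\|_\fra+CY,\qquad r\|S\phi\|\le Cr\bigl(\|Jv\|_{H^2}+\|y\|_{H^2}\bigr)\le CY.
\]
This proves \eqref{upper}.
\end{proof}

For the rest of this section assume that $S$ is not self-adjoint. Let $\Omega_r=\{d>r\}$, and let $R_r$ be the inverse of the Dirichlet operator for $\cL$ in $\Omega_r$, extended by zero. Then
\begin{equation}\label{Rmin}
  ((\AD^{-1}-R_r)f,f)=\min_{w\in H_0^1(\Omega_r)}\fra[\AD^{-1}f-w].
\end{equation}

\begin{corollary}\label{cor:inner}
For $0<r\le1$,
\[
  \|M(-r^{-2})\|\le C\bigl(r^2+\|\AD^{-1}-R_r\|\bigr).
\]
If $n\le3$, the opposite inequality holds with another constant.
\end{corollary}

\begin{proof}
By \eqref{exact}, $\|M(-r^{-2})\|\le9\|M(-9r^{-2})\|$. By \eqref{Dmin} and \eqref{Rmin}, $D_{r/3}\le\AD^{-1}-R_r$. So the first claim follows from Theorem~\ref{thm:main}.

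Let $n\le3$ and use the notation of the last proof. Choose $0\le\chi\le1$ with $\chi=1$ on $\{d\le2r\}$, $\chi=0$ on $\{d\ge3r\}$ and $|\nabla\chi|\le1/r$. Testing the equation for $v$ with $\chi^2v$ gives
\begin{equation}\label{cacc}
  \fra[\chi v]\le(f,\chi^2v)+Cr^{-2}\int_{d\le3r}v^2\le r^2\|f\|^2+Cr^{-2}\int_{d\le3r}v^2.
\end{equation}
The last term is at most $CU^2$. Taking $w=(1-\chi)v$ in \eqref{Rmin}, we get $\|\AD^{-1}-R_r\|\le C(r^2+\|D_r\|)$.
\end{proof}

We call $\Omega$ \emph{uniformly Lipschitz} if, in balls of a fixed radius around its boundary points, it coincides with rotated epigraphs of functions with a common Lipschitz constant. In the next corollary the constants in (i) and (iii) depend on $\Omega$.

\begin{corollary}\label{cor:rates}
For $\lambda\le-1$ the following hold.
\begin{enumerate}
\item If $\Omega$ is uniformly Lipschitz, then $\|M(\lambda)\|\le C|\lambda|^{-1/2}$.
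\item Let $\cL=1-\Delta$, and assume that $\|w/d\|\le H\|\nabla w\|$ for all $w\in H_0^1(\Omega)$ and some $H\ge2$. Then $\|M(\lambda)\|\le C|\lambda|^{-1/H}$, where $C$ depends only on $n$ and $H$.
\item If $\cL=1-\Delta$ and $\Omega$ is any bounded open set, then $\|M(\lambda)\|\ge c|\lambda|^{-1/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda=-r^{-2}$, where we may assume that $r$ is small, and let $\psi=\AD^{-1}f$ with $f$ real.

(i) Glue the downward directions of the local graphs by a partition of unity and multiply by a large constant. This gives a bounded Lipschitz vector field $b$ such that $x+rb(x)\in\Sigma$ whenever $d(x)\le r$. Hence $w(x)=\psi(x+rb(x))$ belongs to $H_0^1(\Omega_r)$. We have $\|w-\psi\|\le Cr\|\nabla\psi\|$, and a change of variables gives $\fra[w]-\fra[\psi]\le Cr\|\psi\|_{H^1}^2$. Thus
\[
  \fra[\psi-w]=\fra[w]-\fra[\psi]+2(f,\psi-w)\le Cr\|f\|^2,
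\]
and Corollary~\ref{cor:inner} applies. Compare \cite{SS02}.

(ii) Following \cite{D00}, let $\omega=\max\{d,r\}^{-1/H}$. Then
\[
  H^{-2}\int\frac{\omega^2\psi^2}{d^2}\le\|\nabla(\omega\psi)\|^2\le(f,\omega^2\psi)+H^{-2}\int_{d>r}\frac{\omega^2\psi^2}{d^2}.
\]
Since $\|\omega^2\psi\|\le\|\psi\|+\|\psi/d\|\le C\|f\|$, we obtain $\int_{d\le r}\psi^2d^{-2}\le Cr^{2/H}\|f\|^2$. Inequality \eqref{cacc} also holds with $\psi$ in place of $v$, so $\fra[\chi\psi]\le Cr^{2/H}\|f\|^2$. Take $w=(1-\chi)\psi$ in \eqref{Rmin}.

(iii) Choose $f$ such that $\psi$ is a normalized Dirichlet eigenfunction, $-\Delta\psi=\lambda_1\psi$. For real $\phi\in C_0^\infty(\Omega)$ put $T\phi=x\cdot\nabla\phi+\frac n2\phi$. Then $(\phi,T\phi)=0$ and $(\nabla\phi,\nabla T\phi)=\|\nabla\phi\|^2$. Hence
\[
  \|\nabla\phi\|^2=(\nabla(\phi-\psi),\nabla T\phi)+\lambda_1(\psi-\phi,T\phi)\le Cr^{-1}\bigl(\|\psi-\phi\|_\fra^2+r^2\|S\phi\|^2\bigr).
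\]
As $\cK_r(f)\to0$, for small $r$ the left-hand side eventually exceeds $\lambda_1/2$ along a minimizing sequence for $\cK_r(f)$. So $\cK_r(f)\ge cr$, and \eqref{Mtheta} applies.
\end{proof}

\begin{remark}
One can take $H=2$ for convex domains and $H=4$ for simply connected planar domains \cite{A86}. So for $\cL=1-\Delta$, $B\le t$ and $t\ge1$ we have $A_{[B]}\ge-Ct^2$ on every convex domain and $A_{[B]}\ge-Ct^4$ on every simply connected planar domain, with constants independent of the domain. On a bounded Lipschitz domain, $\min\sigma(A_{[tI]})\asymp-t^2$ as $t\to\infty$.
\end{remark}

\section{A Wiener-type criterion for the lower boundedness problem}\label{sec4}

\noindent
For a set $O\subset\RR^n$ let $\Cp(O)$ be the infimum of $\|\zeta\|_{H^1}^2$ over all $\zeta$ with $\zeta\ge1$ a.e.\ in a neighbourhood of $O$. For a compact subset $K$ of a ball $\cB$ let $\cp(K,\cB)$ be the condenser capacity for the Dirichlet integral. We use the following facts; see \cite{AH96,HKM}.

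Every $w\in H^1(\RR^n)$ has a representative which, outside an open set of arbitrarily small capacity, is relatively continuous and has only Lebesgue points. It satisfies $\Cp\{|w|>t\}\le t^{-2}\|w\|_{H^1}^2$. The number $\cp(K,\cB)$ is the largest mass of a measure on $K$ whose Green potential in $\cB$ is at most $1$. The extremal potential, called the equilibrium potential, belongs to $H_0^1(\cB)$ and equals $1$ quasi-everywhere on $K$.

The capacity density and the truncated Wiener integral of $\Sigma$ are
\[
  \kappa_s(x)=s^{2-n}\cp\bigl(\Sigma\cap\ov\cB(x,s),\cB(x,2s)\bigr),\qquad W_r(x)=\int_r^1\kappa_s(x)\frac{\dd s}s.
\]
One has $\kappa_s\le C$ and
\begin{equation}\label{doubling}
  \kappa_s(y)\le C\kappa_\tau(x)\qquad\text{if }\cB(y,s)\subset\cB(x,\tau)\text{ and }\tau\le2s.
\end{equation}
For $N>0$, $0<r\le1$ and $z\in\RR^n$ let $\Xi_N(r,z)=\{x\in\cB(z,1):W_r(x)\le N\}$ and
\[
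  \cC_N(r,z)=\inf_{O\text{ open}}\Bigl(\Cp(O)+\int_{\Xi_N(r,z)\setminus O}V_r\Bigr).
\]
These quantities depend only on the set $\Omega$.

\begin{theorem}\label{thm:wiener}
Let $S\ge1$ be a closed symmetric operator in $L^2(\Omega)$ with domain $H_0^2(\Omega)$ and form domain $H_0^1(\Omega)$, for instance the minimal operator of $\cL$. Consider the following statements.
\begin{enumerate}
\item $S$ has the LSB property.
\item For every $N>0$, $\;\lim_{r\to0}\sup_{z\in\RR^n}\cC_N(r,z)=0$.
\item For every $N>0$,
\[
  \lim_{r\to0}\ \sup_{z\in\RR^n}\Cp\bigl\{x\in\cB(z,1):d(x)\le r,\ W_r(x)\le N\bigr\}=0.
\]
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent, and both follow from {\rm(iii)}. For $n\le3$ all three are equivalent. Moreover, for every open set $\Omega$ one has $\cC_N(r,z)\to0$ uniformly for $z$ in bounded sets.
\end{theorem}

By Theorem~\ref{thm:invariance} we may and do assume that $\cL=1-\Delta$. If $G$ is the kernel of $(1-\Delta)^{-1}$ in $\RR^n$, then
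\begin{equation}\label{domination}
  0\le D_rf\le\AD^{-1}f\le G*f\qquad\text{for }f\ge0.
\end{equation}
The following lemma is a form of the classical Wiener estimates.

\begin{lemma}\label{le:wiener}
Let $f\in L^2(\Omega)$ with $0\le f\le1$, and let $\psi=\AD^{-1}f$.
\begin{enumerate}
\item For every $\eps>0$ there is $N=N(\eps,n)$ such that $\psi\le\eps$ a.e.\ on $\{W_r>N\}$ for all $0<r\le1$.
\item Let $f=1$ on $\Omega\cap\cB(x,1)$ and $0<4s\le\rho\le1/2$. Then the mean value of $\psi$ over the annulus $s<|y-x|<2s$ is at least
\[
  \rho^2\Bigl(c-C\int_s^{2\rho}\kappa_\tau(x)\frac{\dd\tau}\tau\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0\le\psi\le1$. Fix $x$, write $\cB_s=\cB(x,s)$, and let $\zeta_s$ be the equilibrium potential of $\Sigma\cap\ov\cB_s$ in $\cB_{2s}$. It is harmonic in $\Omega\cap\cB_{2s}$.

(i) The Green function of $\cB_{2s}$ is at least $cs^{2-n}$ on $\ov\cB_s\times\ov\cB_s$, so $\zeta_s\ge c\kappa_s(x)$ in $\cB_s$. Let $m(s)$ be the essential supremum of $\psi$ on $\cB_s$. The weak maximum principle in $\Omega\cap\cB_{2s}$ gives
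\[
  \psi(y)\le m(2s)(1-\zeta_s(y))+\frac{4s^2-|y-x|^2}{2n}.
\]
Hence $m(s)\le(1-c\kappa_s(x))m(2s)+s^2$. Fix $s_0\in(0,1)$ and iterate over the radii $s=2^kt\le s_0$, $k\ge0$, where $t\in[r,2r]$. Averaging with respect to $\dd t/t$ shows that for some $t$ the sum of the corresponding $\kappa_s(x)$ is at least $W_r(x)-C\log(1/s_0)$. Thus
\[
  m(r)\le\exp\bigl(-cW_r(x)+C\log(1/s_0)\bigr)+2s_0^2.
\]
Choose first $s_0$ and then $N$, and cover $\{W_r>N\}$ by countably many balls $\cB(x,r)$ centred in this set.

(ii) Let $p(y)=(\rho^2-|y-x|^2)/(4n)-\rho^2\zeta_\rho(y)$. Then $(1-\Delta)p\le1$ in $\Omega\cap\cB_\rho$, and $p\le0$ on $\partial\cB_\rho$ and quasi-everywhere on $\Sigma\cap\cB_\rho$. So $\psi\ge p$ in $\cB_\rho$, and $\psi\ge\rho^2(c-\zeta_\rho)$ in $\cB_{\rho/2}$. If $\sigma$ is the measure of $\zeta_\rho$, the mean value of $\zeta_\rho$ over $\partial\cB_t$ equals
\[
  |\mathbb S^{n-1}|^{-1}\int_t^{2\rho}\sigma(\cB_\tau)\tau^{1-n}\dd\tau.
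\]
For $\tau\le\rho$ the Green potential in $\cB_{2\tau}$ of the restriction of $\sigma$ to $\ov\cB_\tau$ is at most $\zeta_\rho\le1$. Hence $\sigma(\cB_\tau)\le\tau^{n-2}\kappa_\tau(x)$. For $\rho\le\tau\le2\rho$ the same bound holds up to a constant by \eqref{doubling}. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
Since $V_r=0$ on $\{d>3r\}$ and $W_{3r}\le W_r$, statement (iii) implies (ii). Steps 1 and 2 show that (ii) implies (i). Steps 3 and 4 prove the remaining assertions.

\medskip\noindent\textit{Step 1.}
Assume (ii), and let $f_z$ be the characteristic function of $\Omega\cap\cB(z,1)$. We claim that
\[
  \delta(r):=\sup_z\,(D_rf_z,f_z)\to0\qquad\text{as }r\to0.
\]
Let $\psi=\AD^{-1}f_z$ and $0<\eps<1$. By \eqref{domination} and Lemma~\ref{le:wiener}\,(i) there are $R$ and $N$, depending only on $\eps$ and $n$, such that $\psi\le\eps$ a.e.\ outside $\Xi=\cB(z,R)\cap\{W_r\le N\}$. Cover $\cB(z,R)$ by a fixed number of unit balls. By (ii), for all $r$ below a threshold independent of $z$ there is an open set $O$ with
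\[
  \Cp(O)+\int_{\Xi\setminus O}V_r<\eps^2.
\]
Choose $\zeta\ge0$ with $\zeta\ge1$ on $O$ and $\|\zeta\|_{H^1}\le\eps$, and put $v=(\psi-\eps-\zeta)_+$. Then $0\le v\le\psi\le1$, so $v\in H_0^1(\Omega)$. Moreover $v=0$ a.e.\ outside $\Xi\setminus O$, whence $\int V_rv^2\le\eps^2$.

The function $u=\psi-v=\min\{\psi,\eps+\zeta\}$ is non-negative, and $\nabla u=\nabla\zeta$ where $v>0$. Since $\|\nabla v\|\le\|\nabla\psi\|+\|\nabla\zeta\|\le C$, we get
\[
  \fra[u]=(f_z,u)-\fra[v,u]\le\int_{\cB(z,1)}(\eps+\zeta)+\|\nabla v\|\,\|\nabla\zeta\|\le C\eps.
\]
The claim now follows from \eqref{Dmin}.

\medskip\noindent\textit{Step 2.}
We deduce that $\|D_r\|\to0$. Let $\|f\|=1$ and $0<\eps\le n^{-1/2}$. Let $g$ be the restriction to $\Omega$ of the function obtained by averaging $f$ over the cubes of a grid of side $\eps$. Poincar\'e's inequality gives $|(f-g,w)|\le C\eps\|\nabla w\|$ for $w\in H_0^1(\Omega)$. Hence
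\[
  (D_r(f-g),f-g)\le(\AD^{-1}(f-g),f-g)\le C\eps^2.
\]
Further, $|g|\le\sum_z\alpha_zf_z$, where $z$ runs through the lattice $n^{-1/2}\mathbb Z^n$ and $\sum_z\alpha_z^2\le C\eps^{-n}$. By the Cauchy--Schwarz inequality and \eqref{domination},
\[
  0\le(D_rf_z,f_{z'})\le\min\bigl\{\delta(r),Ce^{-|z-z'|/2}\bigr\}.
\]
As $D_r$ preserves positivity, Schur's test yields
\[
  (D_rg,g)\le C\eps^{-n}\sum_z\min\bigl\{\delta(r),Ce^{-|z|/2}\bigr\}.
\]
The right-hand side is independent of $f$ and tends to zero as $r\to0$. So $\limsup_{r\to0}\|D_r\|\le C\eps^2$ for every $\eps$. Now (i) follows from \eqref{Dtheta} and Lemma~\ref{le:K}.

\medskip\noindent\textit{Step 3.}
Fix $N$ and sequences $r_j\to0$ and $z_j\in\RR^n$. Let $g_j$ be the characteristic function of $\Omega\cap\cB(z_j,2)$, and assume that
\begin{equation}\label{unif}
  \sup_j\cK_r(g_j)\to0\qquad\text{as }r\to0.
\end{equation}
This holds under (i). It also holds if $(z_j)$ is bounded, because the $g_j$ then lie in a compact subset of $L^2(\Omega)$. It remains to show that along a subsequence $\cC_N(r_j,z_j)\to0$ and, if $n\le3$, that the capacities in (iii) tend to zero.

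For each $j$ translate all objects by $-z_j$. Denote the translates of $\Omega$, $d$, $\kappa_s$, $V_{r_j}$, $\Xi_N(r_j,z_j)$ and $\AD^{-1}g_j$ by $\Omega^j$, $d^j$, $\kappa^j_s$, $V^j$, $\Xi^j$ and $\psi_j$. The $\psi_j$ are bounded in $H^1(\RR^n)$ and by \eqref{domination} have a common majorant in $L^2$. So a subsequence converges in $L^2(\RR^n)$ to some $\psi\ge0$. By \eqref{unif}, for each $\eps>0$ all $\psi_j$ lie within $H^1$-distance $\eps$ of a bounded subset of $H^2(\RR^n)$. Their high frequencies are thus uniformly small in $H^1$, and so $\psi_j\to\psi$ in $H^1(\RR^n)$.

Fix $\eps>0$ and an open set $O$ with $\Cp(O)<\eps$ outside which $\psi$ is relatively continuous and has only Lebesgue points. We claim that there is $t>0$ such that
\begin{equation}\label{positive}
  \psi\ge2t\quad\text{on }\Xi^j\setminus O\quad\text{for all large }j.
\end{equation}
Otherwise, along a subsequence, there are $x_j\in\Xi^j\setminus O$ with $x_j\to x\notin O$ and $\psi(x)=0$. We may also assume that the functions $\tau\mapsto\kappa^j_\tau(x_j)$ converge weakly$^*$ in $L^\infty(0,1)$ to a function $\kappa\ge0$. As $x_j\in\Xi^j$ and $r_j\to0$, we have $\int_0^1\kappa(\tau)\dd\tau/\tau\le N$. With the constants of Lemma~\ref{le:wiener}\,(ii), choose $\rho\le1/2$ such that $C\int_0^{2\rho}\kappa(\tau)\dd\tau/\tau\le c/2$. Apply that lemma to $\psi_j$ at $x_j$ and let $j\to\infty$. For every $s\le\rho/4$ the mean value of $\psi$ over $s<|y-x|<2s$ is then at least $c\rho^2/2$. Since $x$ is a Lebesgue point, $\psi(x)>0$. This contradiction proves \eqref{positive}.

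\medskip\noindent\textit{Step 4.}
Let $v_j$ be the translate of $(\AD+V_{r_j})^{-1}g_j$. By \eqref{Dmin}, \eqref{lower} and \eqref{unif},
\[
  \|\psi_j-v_j\|_{H^1}^2+\int V^jv_j^2\le C\,\cK_{r_j}(g_j)\to0.
\]
Hence $O\cup\{|\psi-v_j|>t\}$ is contained in an open set $O_j$ with $\Cp(O_j)\le\eps+o(1)$. By \eqref{positive}, $v_j\ge t$ on $\Xi^j\setminus O_j$. Therefore
\[
  \cC_N(r_j,z_j)\le\Cp(O_j)+t^{-2}\int V^jv_j^2\le\eps+o(1).
\]
As $\eps$ was arbitrary, $\cC_N(r_j,z_j)\to0$.

Now let $n\le3$. By \eqref{unif} there are $\phi_j\in H_0^2(\Omega^j)$, bounded in $H^2$, with $\|\psi_j-\phi_j\|_{H^1}^2\le\eps t^2$. They are uniformly H\"older continuous and vanish outside $\Omega^j$. So $|\phi_j|<t$ on $\{d^j\le r_j\}$ for large $j$. By \eqref{positive},
\[
  \Xi^j\cap\{d^j\le r_j\}\subset O\cup\{|\psi-\phi_j|>t\},
\]
and the capacity of this set is at most $2\eps+o(1)$. This completes the proof.
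\end{proof}

We say that $\Sigma$ is \emph{uniformly fat} if $\kappa_s(x)\ge c>0$ for all $x\in\Sigma$ and $0<s\le1$. This is the case under a uniform exterior cone condition. It is also the case for every simply connected planar domain, since each $x\in\Sigma$ is then joined to $\partial\cB(x,s)$ by a continuum in $\Sigma$.

\begin{corollary}\label{cor:classes}
Let $S$ be as in Theorem~\ref{thm:wiener}.
\begin{enumerate}
\item If $\inf_{x\in\Sigma}W_r(x)\to\infty$ as $r\to0$, in particular if $\Sigma$ is uniformly fat, then $S$ has the LSB property.
\item If $\partial\Omega$ is compact, or compact modulo a group of translations preserving $\Omega$, then $S$ has the LSB property.
\item If $n\le3$ and $\Cp(\Sigma)=0$, then $S$ has the LSB property if and only if
\[
  \lim_{r\to0}\,\sup_z\,\Cp\bigl(\cB(z,1)\cap\{d\le r\}\bigr)=0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $y\in\Sigma$ and $|x-y|\le r$, then $W_r(x)\ge cW_r(y)-C$ by \eqref{doubling}. So the sets in Theorem~\ref{thm:wiener}\,(iii) are empty for small $r$.

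(ii) If $\dist(z,\partial\Omega)>3$, then on $\cB(z,1)$ either $V_r=0$ for $r\le1/2$, or $W_r\ge c\log(1/r)$. The remaining $z$ lie in a bounded set modulo the group, so the last assertion of Theorem~\ref{thm:wiener} applies.

(iii) In this case $W_r=0$.
\end{proof}

Item (iii) covers point interactions supported on an arbitrary discrete set; for separated points compare \cite{MS12}.

We next show that smoothness of the boundary does not suffice, and that for $n\ge5$ the LSB property depends non-monotonically on the size of the obstacles. For $j\in\mathbb N$ divide the cube $Q_j=6je_1+(0,1)^n$ into $j^n$ congruent cells. At the centre of each cell place a closed ball of radius $\rho_j\le1/(4j)$, and let $\Sigma$ be the union of all these balls. Then $\Omega$ is connected and has real analytic boundary.

\begin{proposition}\label{prop:holes}
Let $n\ge3$ and $\rho_j=\frac14j^{-p}$ with $p\ge1$. Then the LSB property fails if and only if
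\[
  p(n-4)<n\le p(n-2).
\]
For $n=2$ it fails if $\rho_j=\frac14e^{-j^2}$.
\end{proposition}

\begin{proof}
Again let $\cL=1-\Delta$. Put
\[
  \alpha_j=j^2\Cp\bigl(\ov\cB(0,j\rho_j)\bigr),\qquad\beta_j=j^4\Cp_2\bigl(\ov\cB(0,j\rho_j/\sqrt n)\bigr).
\]
For $n\ge3$ one has $\alpha_j\asymp j^n\rho_j^{n-2}$, and for $n\ge5$ one has $\beta_j\asymp j^n\rho_j^{n-4}$. For $n\le4$ and the given radii, $\beta_j\to\infty$. So in the cases where failure is asserted, $\alpha_j$ is bounded and $\beta_j\to\infty$.

Consider these cases, and let $f_j$ be the characteristic function of $\Omega\cap Q_j$. Adding capacitary cut-off functions of the balls, one for each cell, gives $\zeta_j$ equal to $1$ near $\Sigma\cap Q_j$ with $\|\nabla\zeta_j\|^2+j^2\|\zeta_j\|^2\le C\alpha_j$. Let $\chi_j\in C_0^\infty(Q_j)$ be translates of a fixed function with integral $1$. Then $w_j=\chi_j(1-\zeta_j)$ is bounded in $H_0^1(\Omega)$ and $(f_j,w_j)\to1$. Hence, for large $j$,
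\[
  (\AD^{-1}f_j,f_j)\ge|(f_j,w_j)|^2/\fra[w_j]\ge c_0>0.
\]
On the other hand, for $r=\sqrt n/j$ we have $V_r\ge cr^2\beta_j$ on $Q_j$. So Lemma~\ref{le:poincare} gives
\[
  \|\phi\|_{L^2(Q_j)}\le C\bigl(j^{-1}+\beta_j^{-1/2}\bigr)\|\phi\|_{H^2},\qquad\phi\in H_0^2(\Omega).
\]
Every bounded sequence $\phi_j\in H_0^2(\Omega)$ therefore satisfies $\liminf_j\|\AD^{-1}f_j-\phi_j\|\ge c_0$. Thus $\theta(r)\ge c_0^2$ for all $r$, and the LSB property fails.

In the other cases we verify Theorem~\ref{thm:wiener}\,(ii). By the last assertion of that theorem it suffices to let $r\to0$ and $|z|\to\infty$ together. We may assume that $\cB(z,2)$ meets exactly one cube $Q_j$, and then $j\to\infty$.

Let $p(n-2)<n$, so that $\alpha_j\to\infty$. On each cell, $\int w^2\le C\alpha_j^{-1}\int|\nabla w|^2$ if $w$ vanishes on the ball. Let $\dist(x,Q_j)\le3r$ and $C\max\{r,j^{-1},\alpha_j^{-1/2}\}\le s\le1$. The cells contained in $\cB(x,s)$ have total volume at least $cs^n$. Applying the cell inequality to $w=1-\zeta_s$, with $\zeta_s$ as in Lemma~\ref{le:wiener}, and Friedrichs' inequality to $\zeta_s$, we get
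\[
  cs^n\le C(\alpha_j^{-1}+s^2)\|\nabla\zeta_s\|^2\le Cs^n\kappa_s(x).
\]
Hence $W_r(x)\to\infty$ uniformly for such $x$, and eventually $\cC_N(r,z)=0$.

Finally, let $p(n-4)\ge n$. If $r\ge\rho_j$, subadditivity of the Bessel capacity gives $\int_{\cB(z,1)}V_r\le Cr^2j^n\rho_j^{n-4}\le Cr^2$. If $r<\rho_j$, let $O$ be the union of the concentric open balls of radius $5\rho_j$ for the cube $Q_j$. Then $V_r=0$ on $\cB(z,1)\setminus O$, and $\Cp(O)\le Cj^n\rho_j^{n-2}\le C\rho_j^2$. In both cases $\cC_N(r,z)\to0$.
\end{proof}

For operators of higher order we do not have a necessary and sufficient geometric condition. Theorem~\ref{thm:invariance} still shows that the answer is independent of the coefficients, and it gives the following sufficient condition. This applies to the minimal operators of positive, uniformly strongly elliptic systems whose coefficients are bounded on $\RR^n$ together with all derivatives.

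\begin{proposition}
Let $S\ge1$ be a closed symmetric operator in $L^2(\Omega;\mathbb C^q)$ with domain $H_0^{2m}(\Omega;\mathbb C^q)$ and form domain $H_0^m(\Omega;\mathbb C^q)$. If $\Sigma$ is uniformly fat, then $S$ has the LSB property.
\end{proposition}

\begin{proof}
For $w\in H_0^1(\Omega)$, $x\in\Sigma$ and $r\le1$, the capacitary Poincar\'e inequality \cite[Chapter~14]{M11} and fatness give $\|w\|_{L^2(\cB(x,2r))}\le Cr\|\nabla w\|_{L^2(\cB(x,2r))}$. By a covering argument, $\|w\|_{L^2(d<r)}\le Cr\|\nabla w\|_{L^2(d<2r)}$. Let $u\in H_0^m$ have norm $1$. Iteration yields $\|\nabla^ku\|_{L^2(d<4r)}\le Cr^{m-k}$ for $k\le m$ and small $r$.

Choose a smooth $\chi$ equal to $1$ on $\{d\le2r\}$ and supported in $\{d<4r\}$, with $|\nabla^k\chi|\le Cr^{-k}$. Then $\phi=J((1-\chi)u)$ belongs to $H_0^{2m}$, and
\[
  \|u-\phi\|\le Cr,\qquad\|\phi\|_{H^m}\le C,\qquad\|\phi\|_{H^{2m}}\le Cr^{-m}.
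\]
So \eqref{approx} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH96} D.\,R.~Adams and L.\,I.~Hedberg, \textit{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{A86} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\RR^n$, \textit{J. London Math. Soc.} (2) 34 (1986), 274--290.

\bibitem{BLLR17} J.~Behrndt, M.~Langer, V.~Lotoreichik and J.~Rohleder, Quasi boundary triples and semibounded self-adjoint extensions, \textit{Proc. Roy. Soc. Edinburgh Sect. A} 147 (2017), 895--916; arXiv:1504.03885.

\bibitem{BLLR18} J.~Behrndt, M.~Langer, V.~Lotoreichik and J.~Rohleder, Spectral enclosures for non-self-adjoint extensions of symmetric operators, \textit{J. Funct. Anal.} 275 (2018), 1808--1888.

\bibitem{B56} M.\,Sh.~Birman, On the theory of self-adjoint extensions of positive definite operators, \textit{Mat. Sb.} 38 (1956), 431--450.

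\bibitem{CM82} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in: \textit{Coll\`ege de France Seminar, Vol.~II}, Pitman, Boston, 1982, 98--138.

\bibitem{DMM87} G.~Dal Maso and U.~Mosco, Wiener's criterion and $\Gamma$-convergence, \textit{Appl. Math. Optim.} 15 (1987), 15--63.

\bibitem{D00} E.\,B.~Davies, Sharp boundary estimates for elliptic operators, \textit{Math. Proc. Cambridge Philos. Soc.} 129 (2000), 165--178.

\bibitem{DM91} V.\,A.~Derkach and M.\,M.~Malamud, Generalized resolvents and the boundary value problems for Hermitian operators with gaps, \textit{J. Funct. Anal.} 95 (1991), 1--95.

\bibitem{GM76} M.\,L.~Gorbachuk and V.\,A.~Mikhailets, Semibounded selfadjoint extensions of symmetric operators, \textit{Soviet Math. Dokl.} 17 (1976), 185--187.

\bibitem{G68} G.~Grubb, A characterization of the non-local boundary value problems associated with an elliptic operator, \textit{Ann. Scuola Norm. Sup. Pisa} (3) 22 (1968), 425--513.

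\bibitem{G74} G.~Grubb, Properties of normal boundary problems for elliptic even-order systems, \textit{Ann. Scuola Norm. Sup. Pisa} (4) 1 (1974), 1--61.

\bibitem{G12} G.~Grubb, Krein-like extensions and the lower boundedness problem for elliptic operators, \textit{J. Differential Equations} 252 (2012), 852--885; arXiv:1002.4549.

\bibitem{G12s} G.~Grubb, Extension theory for elliptic partial differential operators with pseudodifferential methods, arXiv:1008.1081.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \textit{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{K47} M.\,G.~Krein, The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications I, \textit{Mat. Sb.} 20 (1947), 431--495.

\bibitem{MS12} M.\,M.~Malamud and K.~Schm\"udgen, Spectral theory of Schr\"odinger operators with infinitely many point interactions and radial positive definite functions, \textit{J. Funct. Anal.} 263 (2012), 3144--3194.

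\bibitem{M11} V.~Maz'ya, \textit{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{SS02} G.~Savar\'e and G.~Schimperna, Domain perturbations and estimates for the solutions of second order elliptic equations, \textit{J. Math. Pures Appl.} 81 (2002), 1071--1112.

\bibitem{S12} K.~Schm\"udgen, \textit{Unbounded Self-adjoint Operators on Hilbert Space}, Springer, Dordrecht, 2012.

\bibitem{V52} M.\,I.~Vishik, On general boundary problems for elliptic differential equations, \textit{Trudy Moskov. Mat. Obshch.} 1 (1952), 187--246.

\end{thebibliography}

\end{document}
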